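\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Isoperiodic forms and slit cylinders]{Isoperiodic forms with two simple poles:
a short proof by slit cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give an elementary proof of a theorem of Calsamiglia and Deroin: the
homologically marked differentials with two simple poles and prescribed periods in $\C/\Z$ form a
connected set as soon as the periods take at least three values. We also recover the non-emptiness
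of these sets and the exceptional behaviour of double covers. The proof stays among smooth curves
and uses one deformation of slit cylinders, together with the Euclidean algorithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The leaves of an isoperiodic foliation are obtained by deforming a differential while keeping its
integrals over cycles fixed. When the period map on homologically marked curves has connected
fibers, questions about these leaves become questions about orbits of the symplectic group. For
holomorphic forms this approach is due to McMullen \cite{McM} in genus two and three, and to
Calsamiglia, Deroin and Francaviglia \cite{CDF} in general; see \cite{Win} for recent work on
strata. Calsamiglia and Deroin \cite{CD} settled the case of two simple poles, and derived from it
the classification of leaf closures and the ergodicity of the foliation on them. Their
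connectedness theorem is also an input for the case of three or more poles \cite{ACD}.

The proof in \cite{CD}, the only one we know, adds stable forms on nodal curves to each fiber. It
requires the local structure of this bordification, an analysis of genus two through the Jacobian,
separate degeneration arguments for real and non-real periods, and a case by case passage from
arbitrary boundary points to special ones.

Here we give a proof that needs none of these steps. A generic form is a cylinder with pairs of
slits. If two of the pairs are interlaced, raising all the others splits off a handle. A single
form may split in several ways, and this is enough to compare all the splittings. The argument is
the same for all periods of degree at least three and in every genus $g\geq 2$. It relies only on
textbook facts about Riemann surfaces and translation structures. We do not revisit the dynamical
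applications, which are deduced from connectedness in \cite{CD}.

\subsection{Statement of results}
Let $H$ be a free $\Z$-module of rank $2g\geq 2$ with a unimodular symplectic product. By a
\emph{form} we mean a triple $X=(C,m,\omega)$, up to isomorphism, where $C$ is a compact Riemann
surface of genus $g$, the marking $m:H\to H_1(C,\Z)$ is a symplectic isomorphism, and $\omega$ is a
meromorphic differential with exactly two poles $x_-,x_+$, both simple, around which its integrals
are $-1,+1$ respectively. The space of forms has its usual topology, as an affine bundle over the
quotient of Teichm\"uller space $\mathcal T_{g,2}$ by the mapping classes that act trivially on
the homology of the closed surface.

\begin{definition}
For a homomorphism $p:H\to\C/\Z$, the \emph{fiber} $F(p)$ is the set of forms such that
$\int_{m(\gamma)}\omega= p(\gamma)$ modulo $\Z$ for all $\gamma\in H$. The \emph{degree} of $p$ is
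the cardinality of $p(H)$, possibly infinite.
\end{definition}

The degree is at least three exactly when $2p\neq0$. The following three statements are due to
Calsamiglia and Deroin \cite{CD}.

\begin{theorem}\label{t:nonempty}
For every $g\geq1$, the fiber $F(p)$ is non-empty if and only if $p\neq0$.
\end{theorem}

\begin{theorem}\label{t:connected}
For every $g\geq 1$ and every $p$ of degree at least three, $F(p)$ is path connected.
\end{theorem}

\begin{theorem}\label{t:two}
If $p$ has degree two, then $F(p)$ is connected if and only if $g=1$.
\end{theorem}

\subsection{Acknowledgement of earlier ideas}
From \cite{CD} we keep the plan of inducting on the genus along a cylinder that separates the poles,
and of encoding the induction in a graph of symplectic splittings. For real periods, that paper
also finds such a cylinder by moving zeros vertically. The description of genus one, the trick in
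Lemma \ref{l:tilt}, the idea of comparing planes through a common vector, and the use of Arnold's
invariant \cite{Arn} in degree two come from there as well.

Slit presentations go back to Hilbert and were developed by B\"odigheimer, see \cite{ABE}; related
decompositions appear in \cite{Str,Boi}. The work closest to our method is that of Krichever, Lando
and Skripchenko \cite{KLS}, who study real-normalized forms with one double pole by moving pairs of
slits in the plane. They isolate interlaced pairs by sliding slits across one another, an operation
that we do not need. Nothing in Section \ref{s:tools} is claimed as new. Our contribution is the
combination of Lemma \ref{l:split} and Proposition \ref{p:build}, which replaces the boundary
theory, with the algebra of Section \ref{s:graph}, which includes genus two.

\section{Strategy of the proof of Theorem \ref{t:connected}}

A \emph{plane} is a submodule $V=\spn{a,b}=\Z a\oplus\Z b$ of $H$ with $a\cdot b=1$. It gives an
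orthogonal decomposition $H=V\oplus V^\perp$. Throughout, ``component'' means path component.

\begin{definition}\label{d:graph}
A plane $V$ is \emph{good} if $p_{|V}\neq0$ and $2p_{|V^\perp}\neq0$. The graph $\mathcal G(p)$ has
the good planes as vertices. An edge joins $\spn{a,b}$ to $\spn{a,b+v}$ whenever
\[
a\cdot b=1,\qquad p(a)\neq0,\qquad v\in\spn{a,b}^\perp\text{ is primitive},\qquad 2p(v)\neq0 .
\]
\end{definition}

Both of these planes are good, since they contain $a$ and are orthogonal to $v$.

We argue by induction on $g$. Genus one is a direct computation (Section \ref{s:one}). For
$g\geq2$, each good plane $V$ determines a component $K(V)$ of $F(p)$: the one containing the
connected sums of a form in $F(p_{|V})$ with a form in $F(p_{|V^\perp})$. There are then three
steps.

\smallskip
{\bf 1. Every component is some $K(V)$.} It contains a slit cylinder, and any two interlaced pairs
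of slits can be split off (Lemma \ref{l:split}).

\smallskip
{\bf 2. Adjacent planes give the same component.} We build one slit cylinder that splits along both
(Proposition \ref{p:build}).

\smallskip
{\bf 3. The graph is connected.} This is the following statement, proved in Section \ref{s:graph}.

\begin{proposition}\label{p:graph}
If $g\geq2$ and $2p\neq0$, then $\mathcal G(p)$ is connected.
\end{proposition}

\section{Preliminary tools}\label{s:tools}

\subsection{Tilting a plane}

\begin{lemma}\label{l:tilt}
Let $r:H\to\C/\Z$ be a homomorphism, and let $a\cdot b=1$ with $r(a)\neq0$. If $r$ vanishes on
$\spn{a,b}^\perp$ and $x\in\spn{a,b}^\perp$ is primitive, then $r$ does not vanish on
$\spn{a,b+x}^\perp$. In particular, for $g\geq2$, every primitive $a$ with $r(a)\neq 0$ lies in a
plane $V$ with $r_{|V^\perp}\neq0$.
\end{lemma}

\begin{proof}
Take $y\in\spn{a,b}^\perp$ with $x\cdot y=1$. Then $y+a$ is orthogonal to $a$ and to $b+x$, and
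$r(y+a)=r(a)\neq0$.
\end{proof}

\subsection{Slit cylinders}
We regard a form as a translation surface. Suitable punctured neighbourhoods of $x_-$ and $x_+$ are
copies of the lower and upper halves of $\C/\Z$. We call them the \emph{bottom} and \emph{top
cylinders}. The cut-and-paste families below are continuous for the usual reason: nearby members
are related by quasiconformal maps of small dilatation, and $\omega$ depends continuously on the
pointed curve and the periods.

A \emph{direction} is a number $\xi\in\C$ with $\Im\xi=1$. Once it is chosen, the words vertical, up
and down refer to $\xi$, while horizontal always refers to $\R$. The vertical projection is
\[
\pr:\C/\Z\to\R/\Z,\qquad \pr(z)=z-\xi\,\Im z .
\]
A form is \emph{regular} (for $\xi$) if its zeros are simple and it has no vertical saddle
connection, closed or not. It then has $2g$ zeros. Around each of them, two incoming separatrices of
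the upward flow alternate with two outgoing ones.

\begin{lemma}\label{l:regular}
Every component of $F(p)$ contains a form that is regular for some direction.
\end{lemma}

\begin{proof}
We first break up the multiple zeros (compare \cite{EMZ}). Near a zero of order $k$ write
$\omega=d(w^{k+1})$, and let $\chi$ be a cutoff function equal to $1$ near $w=0$. For small $t$, the
function $w^{k+1}+t\chi w$ is an orientation preserving local diffeomorphism near the support of
$d\chi$, and is holomorphic elsewhere. So $\omega+t\,d(\chi w)$ is meromorphic for a complex
structure depending continuously on $t$. It has the same periods as $\omega$, and its zeros in the
chart are simple if $t\neq0$. Once all zeros are simple, choose $\xi$ parallel to none of the
countably many saddle connections.
\end{proof}

A \emph{chord} is an ordered pair $(z,z')$ of points of $\C/\Z$. A \emph{diagram} is a finite family
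of chords whose endpoints have pairwise distinct projections. Given a diagram, slit $\C/\Z$ along
the upward ray from every endpoint. For each chord $(z,z')$, glue by translation the left bank of the
slit at $z$ to the right bank of the slit at $z'$, and vice versa. The points $z,z'$ become one
simple zero of $dz$.

Near the top, the strips between consecutive slits are glued in cycles, in a pattern that depends
only on the projections of the endpoints. We call the diagram \emph{one-ended} if there is a single
cycle. Going around this cycle uses each translation $z'-z$ once with each sign, so the upper end is
a half-cylinder of horizontal circumference $1$. Hence a one-ended diagram with $2g$ chords defines,
up to marking, a regular form of genus $g$.

\begin{example}\label{e:two}
Two chords are \emph{interlaced} if the projections of their endpoints alternate on $\R/\Z$. Number
the four strips $1,2,3,4$ in their cyclic order at the bottom. At the top they are glued in the
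cyclic order $1,4,3,2$. So this diagram is one-ended, and two strips that are adjacent at the bottom
are also adjacent at the top.
\end{example}

\begin{lemma}\label{l:slit}
Every regular form is defined by a one-ended diagram with $2g$ chords.
\end{lemma}

\begin{proof}
Let $\gamma$ be a horizontal circle in the bottom cylinder. A vertical trajectory crosses $\gamma$ at
most once, so only finitely many points of $\gamma$ flow into a zero. Remove from $\gamma$ a
non-empty finite set containing them. The remaining intervals sweep out disjoint embedded
bi-infinite open strips, of total width $1$. By regularity, each side of a strip carries at most one
zero. The region between $\gamma$ and the top cylinder has finite area, so each strip enters the top
cylinder and stays there. As the total width is $1$, the closed strips cover the top cylinder as
well as the bottom one.

The union $Z$ of the closed strips is closed in $C\setminus\{x_\pm\}$. Let $y$ be a point on a side
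of a strip, and not a zero. Following this side up or down, we reach one of the two cylinders without
meeting a zero. There is a strip on the other bank there, and it remains adjacent all the way back
to $y$. So $y$ is interior to $Z$. Since the complement of the zeros and poles is connected,
$Z=C\setminus\{x_\pm\}$.

Every separatrix therefore lies on a side of a strip: the incoming ones come from $x_-$ and the
outgoing ones go to $x_+$. Cutting along the outgoing ones leaves $\C/\Z$ slit along $4g$ upward
rays, one above each incoming separatrix. Pair the tips of the slits that correspond to the same
zero. The alternation of separatrices at that zero forces the gluing described above.
\end{proof}

\subsection{Chord classes}
Let $X\in F(p)$ be regular, with chords $(z_j,z_j')$, $1\leq j\leq 2g$. Let $e_j\in H$ be the class
of the loop formed by the two incoming separatrices of the $j$-th zero, going down from $z_j$ to
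$x_-$ and then up to $z'_j$. Reversing the chord changes its sign, and we call the $\pm e_j$ the
\emph{chord classes} of $X$. Let $e_j^*$ be the class of the loop through $x_+$ formed by the two
outgoing separatrices, with either orientation. Finally let $I_j\subset\R/\Z$ be the open arc running
positively from $\pr z_j$ to $\pr z_j'$.

\begin{lemma}\label{l:classes}
With this notation:
\begin{enumerate}
\item $p(e_j)=z_j'-z_j\neq0$;
\item $e_i\cdot e_j=\mathbf 1_{I_i}(\pr z_j')-\mathbf 1_{I_i}(\pr z_j)$ for $i\neq j$, which is
$\pm1$ if the two chords are interlaced and $0$ otherwise;
\item $e_i\cdot e_j^*=\pm\delta_{ij}$, and both $(e_j)$ and $(e_j^*)$ are bases of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Push the loop $e_i$ off $x_-$, so that it goes down, then to the right along a low horizontal segment
projecting to $I_i$, then up. This gives (1). The loop $e_j$ meets it only on this segment. It
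crosses downwards if $\pr z_j\in I_i$ and upwards if $\pr z_j'\in I_i$, which gives (2). The loops
$e_i$ and $e_j^*$ are disjoint if $i\neq j$, and cross once, at the zero, if $i=j$. Two families of
$2g$ vectors of $H$ whose matrix of products is unimodular are both bases.
\end{proof}

\section{Proof of Theorem \ref{t:connected} for $g=1$}\label{s:one}

\begin{proposition}\label{p:one}
If $g=1$ and $p\neq0$, then $F(p)$ is non-empty and path connected.
\end{proposition}

\begin{proof}
Let $a\cdot b=1$ and let $\alpha,\beta\in\C$ lift $p(a),p(b)$. Any marked curve can be written as
$\C/(\Z+\tau\Z)$ with $\Im\tau>0$, where $a,b$ correspond to $1,\tau$, and we may place $x_-$ at
$0$. The odd theta function has simple zeros exactly at the lattice points, and satisfies
$\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z)$. So the forms on this
curve are
\[
\omega_{x,c}=\frac1{2\pi i}\,d\log\frac{\theta(z-x)}{\theta(z)}+c\,dz,
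\qquad x\in\C\setminus(\Z+\tau\Z),\quad c\in\C .
\]
Their periods on $a,b$ are $c$ and $x+c\tau$ modulo $\Z$. Since $\omega_{x+\tau,c}=\omega_{x,c+1}$
and $\omega_{x+1,c}=\omega_{x,c}$, a form in $F(p)$ can be written with $c=\alpha$ and
$x=\beta-\alpha\tau$. Thus $F(p)$ is a continuous image of
\[
\{\tau:\ \Im\tau>0,\ \ \beta-\alpha\tau\notin\Z+\tau\Z\}.
\]
As $(\alpha,\beta)\notin\Z^2$, this is a half-plane with a countable set removed, which is path
connected.
\end{proof}

\section{Proof of Theorem \ref{t:two}}

The case $g=1$ is contained in Proposition \ref{p:one}, so let $g\geq2$. The fiber is non-empty by
Theorem \ref{t:nonempty}, proved independently in the next section. For $X=(C,m,\omega)\in F(p)$,
the function $f=\exp(4\pi i\int\omega)$ is single valued, with divisor $2x_+-2x_-$. It is a double
cover of the sphere, ramified at $x_\pm$ and at the $2g$ zeros of $\omega$. So
\[
A(X)=\{[w-x_-]:\ \omega(w)=0\}
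\]
is a set of two-torsion points of the Jacobian. The marking identifies it with a subset of the finite
set $H/2H$. It varies continuously, hence is locally constant on $F(p)$.

Since $-p=p$, the form $X'=(C,m,-\omega)$ also lies in $F(p)$. Its poles are exchanged, so
$A(X')=\{[w-x_+]:\omega(w)=0\}$. If $A(X)=A(X')$, there are zeros $w,w'$ such that the distinct
divisors $w+x_+$ and $w'+x_-$ are linearly equivalent. A curve of genus at least two has at most one
pencil of degree two, so $w+x_+$ is a fiber of $f$. But the fiber through $x_+$ is $2x_+$. Hence $A$
is not constant and $F(p)$ is disconnected. \qed

\section{Connected sums and the proof of Theorem \ref{t:nonempty}}

\subsection{Splitting off a handle}\label{ss:sum}
Let $g\geq 2$, let $V$ be a plane, and take $T\in F(p_{|V})$ and $Y\in F(p_{|V^\perp})$. Truncate
the top cylinder of $T$ and the bottom cylinder of $Y$ along horizontal circles, and glue these
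circles by a translation. The result is marked by $V\oplus V^\perp$, and is a form $T\#Y\in F(p)$.
The two heights and the twist of the gluing range over a connected set, and can be chosen
continuously when $T$ and $Y$ move along paths. Therefore \emph{the component of $T\#Y$ depends only
on the components of $T$ and $Y$}.

\begin{definition}
A component of $F(p)$ \emph{splits along} $V$ if it contains such a form $T\#Y$.
\end{definition}

\begin{lemma}\label{l:split}
Let $g\geq2$, and let $a,b$ be chord classes of a regular form $X\in F(p)$ with $a\cdot b=1$. Then
the component of $X$ splits along $\spn{a,b}$.
\end{lemma}

\begin{proof}
The two chords are interlaced, so on their own they define a form $T$ of genus one. Translate all the
other chords by $t\xi$, for $t\geq0$. The projections do not move, so the diagram remains one-ended.
By Lemma \ref{l:classes}(1) and (3) this is a path in $F(p)$. For large $t$ the moving slits lie in
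the top cylinder of $T$, and a horizontal circle of that cylinder below them cuts the surface in two.
The lower piece is a truncation of $T$, with homology $\spn{a,b}$. Capping the upper piece with a
half-cylinder gives a form $Y$, and the surface is $T\#Y$.
\end{proof}

\subsection{Forms with prescribed chord classes}
A non-zero element of $\C/\Z$ is killed by $\pr$ for at most countably many directions. Since $p(H)$
is countable, we can fix, in this subsection, a direction for which $\pr$ is injective on $p(H)$.

\begin{proposition}\label{p:build}
Let $a\in H$ be primitive with $p(a)\neq0$.
\begin{enumerate}
\item Some regular form in $F(p)$ has $a$ as a chord class.
\item Let $a\cdot b=1$, and let $v\in\spn{a,b}^\perp$ be primitive with $p(v)\neq0$. Then some regular
form in $F(p)$ has chord classes $a$, $b+ka$ and $b+v+la$, for some $k,l\in\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
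We use the following remark twice.
\begin{itemize}
\item[$(*)$] If $I\subset\R/\Z$ is an open arc of length in $(0,1)$ and $s\neq s'$, then a non-empty
open set of rotations sends $s'$ into $I$ and $s$ outside $\overline I$.
\end{itemize}
Indeed, $I-s'$ and $I-s$ are distinct arcs of the same length, so the first is not contained in the
closure of the second.

Let $a\cdot b=1$ and $V=\spn{a,b}$. Replacing $b$ by $b+a$ if necessary, assume $p(b)\neq0$. Let $I$
be the arc from $0$ to $\pr p(a)$. By $(*)$ there is $z$ with $\pr z\notin\overline I$ and
$\pr(z+p(b))\in I$. By Example \ref{e:two} and Lemma \ref{l:classes}, the chords $(0,p(a))$ and
$(z,z+p(b))$ define a regular form $T\in F(p_{|V})$ with chord classes $a,b$. This proves the
proposition for $g=1$, where (2) is vacuous.

Let $g\geq2$ and assume (1) in genus $g-1$. To prove (2), take a regular $Y\in F(p_{|V^\perp})$ with
chord class $v$, and put $X=T\#Y$. For all but finitely many twists, no outgoing separatrix of $T$
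continues as an incoming separatrix of $Y$. Then $X$ is regular, and $a,b$ are among its chord
classes.

The loop defining $v$ in $Y$ goes down through the gluing circle at a point $s$, and comes back up at
a point $s'\neq s$. In $X$ the two separatrices continue down through $T$ and define a chord class
$c$. The loops $c$ and $v$ agree above the gluing circle, so $c\in v+V$. By Example \ref{e:two}, the
two strips of $T$ lying over $I$ meet the gluing circle in two adjacent arcs. Together these form an
arc $I'$ of the same length as $I$. By $(*)$ we can choose the twist so that $X$ is regular,
$s'\in I'$ and $s\notin\overline{I'}$. Lemma \ref{l:classes}(2), applied to $X$, then gives
$a\cdot c=1$. Hence $c=b+v+la$ for some $l$, which proves (2).

Finally (2) implies (1) in genus $g$, since Lemma \ref{l:tilt} with $r=p$ provides suitable $b$ and
$v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonempty}]
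If $p\neq0$, apply Proposition \ref{p:build}(1). For a form in $F(0)$, the function
$\exp(2\pi i\int\omega)$ would have degree one, which is impossible for $g\geq1$.
\end{proof}

\section{Connectedness of the graph of good planes}\label{s:graph}

We now prove Proposition \ref{p:graph}. Put $q=2p$, and call two good planes \emph{equivalent} if
they lie in the same component of $\mathcal G(p)$.

\subsection{Planes through a common vector}

\begin{lemma}\label{l:common}
Let $a$ be primitive with $p(a)\neq0$. Any two good planes containing $a$ are equivalent.
\end{lemma}

\begin{proof}
Write the planes as $V_i=\spn{a,b_i}$ with $a\cdot b_i=1$, for $i=1,2$. Each $V_i^\perp$ projects
isomorphically onto $W=a^\perp/\Z a$, so $q_{|V_i^\perp}$ defines a non-zero homomorphism $q_i$ on
$W$. A group is not the union of two proper subgroups, so some $y\in W$ lies in neither kernel. Let
$L\subset W$ be a direct summand of rank two containing $y$ and the class of $b_2-b_1$.

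Choose a basis $w_1,w_2$ of $L$ with $q_1(w_1)\neq0$. Replacing $w_2$ by $w_1+w_2$ if necessary, we
also have $q_2(w_2)\neq0$. Lift $w_i$ to $v_i\in V_i^\perp$. Then $v_i$ is primitive and
$q(v_i)\neq0$, so the planes $\spn{a,b_i+kv_i}$, $k\in\Z$, form a path in $\mathcal G(p)$ through
$V_i$. There are integers $k_1,k_2$ with $b_2-b_1\equiv k_1v_1-k_2v_2$ modulo $\Z a$, so the two
paths meet at $\spn{a,b_1+k_1v_1}=\spn{a,b_2+k_2v_2}$.
\end{proof}

Let $P$ be the set of primitive $a\in H$ with $q(a)\neq0$. By Lemma \ref{l:tilt} with $r=q$, each
$a\in P$ lies in a good plane. By Lemma \ref{l:common}, all such planes lie in one component of
$\mathcal G(p)$, which we denote by $[a]$.

\begin{lemma}\label{l:dual}
If $a,b\in P$ and $a\cdot b=\pm1$, then $[a]=[b]$.
\end{lemma}

\begin{proof}
By symmetry assume $a\cdot b=1$. If $\spn{a,b}$ is good we are done. Otherwise $q$ vanishes on
$\spn{a,b}^\perp$; let $x$ be a primitive vector of this module. The values of $p$ on $b+x+a$ and
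$b+x-a$ differ by $2p(a)\neq0$. So for some sign $\varepsilon$, the primitive vector
$c=b+x+\varepsilon a$ has $p(c)\neq0$. The planes
\[
\spn{a,b+x}\qquad\text{and}\qquad\spn{b,-a-\varepsilon x}
\]
both contain $c$. They are good by Lemma \ref{l:tilt}, applied with $r=q$ to the pairs $(a,b)$ and
$(b,-a)$. By Lemma \ref{l:common} they are equivalent.
\end{proof}

The choice of $\varepsilon$ is the step that has no counterpart in degree two.

\subsection{The Euclidean algorithm}

\begin{lemma}\label{l:euclid}
For all $a,b\in P$ we have $[a]=[b]$.
\end{lemma}

\begin{proof}
Let $n=|a\cdot b|$. The case $n=1$ is Lemma \ref{l:dual}, so suppose $n\neq1$. The vectors $c$ with
$a\cdot c=1$ generate $H$, and $b$ is primitive, so one of them satisfies $c\cdot b\notin n\Z$. Put
$c_k=c+ka$. Since $q(a)\neq0$, at least one of any two consecutive $c_k$ lies in $P$, and then
$[c_k]=[a]$ by Lemma \ref{l:dual}.

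If $n=0$, all the products $c_k\cdot b$ are non-zero, and replacing $a$ by some $c_k\in P$ reduces
the problem to $n\geq1$. If $n\geq2$, these products form an arithmetic progression of step $\pm n$
that misses $0$. Two consecutive terms satisfy $0<|c_k\cdot b|<n$. We replace $a$ by one of these two
vectors that lies in $P$, and conclude by induction on $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:graph}]
Write a good plane as $V=\spn{a,b}$ with $p(a)\neq0$, and choose a primitive $v\in V^\perp$ with
$q(v)\neq0$. One of $b$ and $b+v$ lies in $P$. So either $V$ or its neighbour $\spn{a,b+v}$ contains
an element of $P$, and Lemma \ref{l:euclid} finishes the proof.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:connected}]
Genus one is Proposition \ref{p:one}. Let $g\geq2$ and $2p\neq0$, and assume the theorem in genus
$g-1$. If $V$ is a good plane, then $F(p_{|V})$ and $F(p_{|V^\perp})$ are non-empty by Theorem
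\ref{t:nonempty}. The first is path connected by Proposition \ref{p:one}, and the second by
induction. By Section \ref{ss:sum}, exactly one component $K(V)$ of $F(p)$ splits along $V$.

Let $K$ be any component of $F(p)$. It contains a regular form by Lemma \ref{l:regular}, and we use
the classes of Lemma \ref{l:classes}. Since $(e_j^*)$ is a basis, $2p(e_k^*)\neq0$ for some $k$. The
$2g-1>g$ independent classes $e_i$, $i\neq k$, cannot be pairwise orthogonal. Hence
$e_i\cdot e_j=1$ for some $i,j\neq k$. The plane $V=\spn{e_i,e_j}$ is good, because $p(e_i)\neq0$
and $e_k^*\in V^\perp$. By Lemma \ref{l:split}, $K=K(V)$.

Next let $V=\spn{a,b}$ and $V'=\spn{a,b+v}$ be joined by an edge, as in Definition \ref{d:graph}.
Proposition \ref{p:build}(2) gives a regular form with chord classes $a$, $b+ka$ and $b+v+la$. By
Lemma \ref{l:split}, its component splits along both $V$ and $V'$. So $K(V)=K(V')$.

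The graph $\mathcal G(p)$ is connected by Proposition \ref{p:graph}. Therefore $K(V)$ does not depend
on $V$, and $F(p)$ has exactly one component.
\end{proof}

\end{document}
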